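\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}

\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\BPI}{\mathrm{BPI}}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
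\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}

\title[Deep failure of choice with DC and BPI]{Deep failure of choice with dependent choice and the prime ideal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigorieff asked whether every $\ZF$ model between a $\ZFC$ model $V$ and a set generic extension of $V$ is generated over $V$ by a set. Hayut and Shani found a counterexample in the Cohen extension of an arbitrary ground model. We show that the counterexample can satisfy both dependent choice and the Boolean prime ideal theorem. That is, for any $\ZFC$ model $V$ and any Cohen real $c$ over $V$ there is a model $V\subset M\subset V[c]$ such that
\begin{itemize}
\item $M$ satisfies $\ZF+\DC+\BPI$;
\item $M$ is not of the form $V(A)$, has unbounded Kinna--Wagner degree, and has no set generic extension satisfying choice.
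\end{itemize}
Dependent choice cannot be strengthened to well-ordered choice. Between $V$ and $V[c]$, $\BPI$ together with choice for well-ordered families of size continuum implies full choice. If $V$ has a strong cardinal, well-ordered choice alone makes every such intermediate model of the form $V(A)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a model of $\ZFC$ and $V[G]$ a set generic extension. Grigorieff \cite[p.~471]{Gri} asked whether every $\ZF$ model $V\subset M\subset V[G]$ has the form $V(A)$ for a set $A$. Call a counterexample a \emph{Bristol model}. How much choice can a Bristol model satisfy?

The first Bristol model, presented by Karagila \cite{Kar18}, lies between $L$ and $L[c]$ for a Cohen real $c$. Hayut and Shani \cite{HS} proved that there is one in the Cohen extension of every ground model. They also showed that choice fails deeply in their model. No set forcing restores it, and the \emph{Kinna--Wagner degree} is unbounded: there is no $\alpha$ such that every set injects into $\mathcal P^\alpha(\Ord)$. By a theorem of Karagila and Schilhan \cite{KS}, all Bristol models over a $\ZFC$ ground share these two features.

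Both constructions also destroy familiar weak forms of choice. The original model has a set with no linear order, so the Boolean prime ideal theorem ($\BPI$) fails there \cite{Kar26}. In the model of \cite{HS}, dependent choice ($\DC$) fails, and it continues to fail in every set generic extension. Our main result is that both principles can be kept, simultaneously and over any $\ZFC$ ground.

\begin{thm}\label{thm:main}
Let $V$ be any model of $\ZFC$ and $c$ a Cohen real over $V$. There is an inner model $M$ of $V[c]$, containing $V$, such that
\begin{itemize}
\item $M\models\ZF+\DC+\BPI$;
\item $M\neq V(A)$ for every set $A\in V[c]$;
\item the Kinna--Wagner degree of $M$ is unbounded, and no set forcing over $M$ restores the axiom of choice.
\end{itemize}
\end{thm}

The ground model satisfies choice, as in Grigorieff's question, whereas \cite{HS} allows any $\ZF$ ground. Some assumption on $V$ is needed here. A name for a branch through a tree of $V$ yields a countable subtree without leaves, so $\DC$ in $M$ implies $\DC$ in $V$.

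\subsection{Well-ordered choice}
Let $\AC_\kappa$ be choice for families indexed by the ordinal $\kappa$. The next classical principle above $\DC$ is well-ordered choice, the assertion of $\AC_\kappa$ for all $\kappa$. It cannot replace $\DC$ in Theorem~\ref{thm:main}, for any ground model. Write $\cc=(2^{\aleph_0})^V$.

\begin{thm}\label{thm:sharp}
Let $V\models\ZFC$, let $c$ be a Cohen real over $V$, and let $V\subset M\subset V[c]$ be a transitive model of $\ZF+\BPI+\AC_\cc$. Then $M\models\ZFC$.
\end{thm}

So if $V$ satisfies the continuum hypothesis, not even $\AC_{\omega_1}$ can be added to Theorem~\ref{thm:main}.

One motivation for \cite{HS} was to decide whether large cardinals can rule out Bristol models. They cannot, but they do rule out those with well-ordered choice, with or without $\BPI$.

\begin{thm}\label{thm:strong}
Suppose that in $V\models\ZFC$ there is an elementary embedding $j\colon V\to V'$ with critical point $\kappa$ and $V_{\kappa+2}\subset V'$. If $G$ is generic for a poset in $V_\kappa$, then no Bristol model $V\subset M\subset V[G]$ satisfies $\AC_\kappa$.
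\end{thm}

The closest earlier result is due to Duncan, Goldberg and Karagila \cite{DGK}. It implies that choice can be forced over any $\ZF$ model with well-ordered choice and a supercompact cardinal. There the large cardinal belongs to the choiceless model, while Theorem~\ref{thm:strong} asks for one only in the ground model.

\subsection{A sketch of the construction}
It is enough to find in $V[c]$ a strictly increasing chain $\seq{M_\delta:\delta\geq1}$ of models of $\ZF+\DC+\BPI$. As in \cite{HS}, these are generated by the initial parts of a tree of height $\Ord$. Successor levels are coded by ``generic'' functions on lower levels, and limit levels consist of branches. Here the whole combinatorial structure is built in $V$, and the Cohen real is used only to realize its first level.

The difficulty is that $\DC$ and $\BPI$ make opposite demands on supports. $\DC$ needs infinite supports. $\BPI$ needs a Ramsey property \cite{Bla87}, which fails as soon as an injective sequence is conjugate to its own shift.

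To meet both demands we build the structure as a union $X=\bigcup_m X_m$, where $X_{m+1}$ consists of finite words in the elements of $X_m$. The step from $X_m$ to $X_{m+1}$ resembles a Kat\v etov functor \cite{KM}, but it acts level by level, so that each level of $X$ remains a set. Our supports are the \emph{tame} sets, which roughly speaking have finite support in every $X_m$. They have the Ramsey property because finitely many symmetries all come from one $X_m$. They also have a covering property, in the spirit of the shift completeness of \cite{KSdc}, which gives $\DC$. A similar interplay of $\omega$ many stages appears in Zapletal's intersection models of $\DC+\BPI$ \cite{Zap}.

The first level of $X$ is realized by sets of Cohen reals. To keep $\DC$ we add $\omega_1$ layers of generic enumerations above these reals, an idea of Pincus \cite{Pin} (see also \cite{HoS}).

Section~\ref{sec:step} constructs $X$, and Section~\ref{sec:tame} studies tame sets. In Section~\ref{sec:con} we define the models $M_\delta$ in an extension by $\cc$ Cohen reals, and in Section~\ref{sec:frag} we prove $\DC$ and $\BPI$ in them. Section~\ref{sec:Vc} finds the same models inside $V[c]$. Theorems~\ref{thm:sharp} and~\ref{thm:strong} are proved in Section~\ref{sec:wo}, which depends only on Section~\ref{sec:pre}.

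\section{Preliminaries}\label{sec:pre}
Throughout, $V\models\ZFC$, and $V$ may be used as a predicate in its extensions.

\begin{fact}[{\cite[Theorem 5.5]{KS}, \cite[Theorem 4.6]{Bla79}}]\label{fact:KS}
Let $V\subset M\subset V[G]$ be a model of $\ZF$, where $G$ is set generic. If the Kinna--Wagner degree of $M$ is bounded, or if choice holds in a set generic extension of $M$, then $M=V(A)$ for some set $A$.
\end{fact}

\begin{fact}[\cite{NR,AH}]\label{fact:NR}
Let $A,B$ be finite linearly ordered structures in a finite relational language. There is a finite linearly ordered structure $C$ such that, for every $2$-coloring of the embeddings $A\to C$, some embedding $f\colon B\to C$ gives the same color to $f\circ e$ for all embeddings $e\colon A\to B$.
\end{fact}

\subsection{Models generated by a set}\label{sub:def}
Let $Z$ be a set in a generic extension of $V$, and let $V(Z)$ be the least transitive $\ZF$ model containing $V\cup\{Z\}$. When working in $V(Z)$, \emph{definable} means definable there from $Z$ and members of $V$, and \emph{$p$-definable} allows the further parameter $p$. Every member of $V(Z)$ is $p$-definable for a finite tuple $p$ from the transitive closure of $Z$ (see \cite{Gri}).

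By reflection, a fixed formula defines from $Z$ a class function $\val$ such that the $p$-definable sets are exactly the sets $\val(v,p)$ for $v\in V$. Since $V\models\AC$, the $p$-definable members of a $p$-definable set have a $p$-definable well-order. Recursion along such a well-order shows that every $p$-definable proper filter on a $p$-definable Boolean algebra extends to a filter maximal among the $p$-definable proper filters. We call such a filter \emph{$p$-maximal}.

\begin{lemma}\label{lem:union}
Let $\seq{M_\delta:\delta\geq1}$ be a strictly increasing sequence of inner models of $\ZF$ containing $V$, uniformly definable in $V[c]$. Then $M=\bigcup_\delta M_\delta$ is an inner model of $\ZF$, and it is not of the form $V(A)$.
\end{lemma}
\begin{proof}
For each $\alpha$ the set $M\cap V[c]_\alpha$ is contained in some $M_\delta$, so it equals $V_\alpha^{M_\delta}\in M$. Thus $M$ is transitive, almost universal and closed under the G\"odel operations, and \cite[Theorem 13.9]{Jech} applies. If $A\in M_\delta$ then $V(A)\subset M_\delta\neq M$.
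\end{proof}

\section{Step up}\label{sec:step}
In this section and the next we work in $V$.

\begin{defn}
A \textbf{tower} consists of pairwise disjoint, possibly empty sets $T_\alpha,R_\alpha$ ($\alpha\in\Ord$), with $R_0=\emptyset$, and the following structure.
\begin{itemize}
\item A tree order with a single root, whose $\alpha$th level is $T_\alpha$, in which a node of limit level is determined by its predecessors. We write $x\res\beta$ for the predecessor of $x$ on level $\beta$.
\item A linear order on each $R_\alpha$, and one on the immediate successors of each node. Each $T_\alpha$ is then ordered lexicographically.
\item A \emph{label} $E(r,x)\in\omega$ for every $r\in R_\alpha$ and $x\in T_\alpha\cup T_{\alpha+1}$.
\end{itemize}
\end{defn}

Subtowers contain the root and are closed under predecessors. Embeddings preserve all the structure, including the levels. A tower has \emph{height $\leq\delta$} if $T_{\alpha+1}=R_\alpha=\emptyset$ for all $\alpha\geq\delta$, and $F\res\delta$ is the largest subtower of $F$ of height $\leq\delta$. Let $\lev(F)$ be the set of $\alpha$ for which $R_\alpha$ is nonempty in $F$.

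A tower $F$ is \textbf{narrow} if its tree is the downward closure of finitely many nodes, $\lev(F)$ is countable, and the sizes of the sets $R_\alpha$ have a finite bound.

\subsection{Words}
A \emph{key} consists of a number $i<2$, a finite matrix of natural numbers, and two finite sequences of triples $(\rho,\xi,S)$, where $\rho$ is a nonzero real, $\xi<\omega_1$, and $S\subset\omega_1$ is countable. A \emph{template} is a key in which one occurrence of a real has been replaced by a blank. We write $k[\rho]$ for the result of filling the blank of $k$ with $\rho$.

\begin{lemma}\label{lem:g}
There is a function $g$ from the keys to $\omega$ with the following property. If $\lambda$ is a function from a countable set of templates to $\omega$, and $I\subset\mathbb R\setminus\{0\}$ is a nonempty open interval, then some $\rho\in I$ satisfies $g(k[\rho])=\lambda(k)$ for all $k\in\dom\lambda$.
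\end{lemma}
\begin{proof}
Enumerate the pairs $(\lambda,I)$ in type $\cc$. At each stage $g$ has been defined on fewer than $\cc$ keys. Choose $\rho\in I$ occurring neither in these keys nor in $\dom\lambda$. The keys $k[\rho]$ are then new and distinct, so $g$ can be defined on them as required. Give any remaining keys the value $0$.
\end{proof}

Fix such a $g$.

\begin{defn}
Let $X$ be a tower. The elements of the tower $\Phi(X)$ are \emph{words} $\seq{a_0,\ell_1,\dots,\ell_n}$, $n\geq0$. Each \emph{letter} has the form $\ell_j=(\rho_j,\beta_j,S_j,a_j)$, where $\rho_j$ is a nonzero real, $S_j$ is a countable set of ordinals, and $\beta_1\leq\dots\leq\beta_n$ are ordinals. We call $a_0,\dots,a_n$ the \emph{entries} of the word and the $\rho_j$ its \emph{reals}. Its \emph{ordinals} are the $\beta_j$ and the members of the $S_j$.
\begin{itemize}
\item The word is a node of level $\alpha$ if all its entries are in $T_\alpha$ and all its ordinals are $<\alpha$. To restrict it to level $\gamma$, delete the letters with $\beta_j\geq\gamma$, and replace each remaining $a_j$ by $a_j\res\gamma$ and $S_j$ by $S_j\cap\gamma$.
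\item The word is in the set $R_\alpha$ of $\Phi(X)$ if all its entries are in $R_\alpha$, all its ordinals are $\leq\alpha$, and every $\beta_j$ equals $\alpha$.
\item Siblings, and members of $R_\alpha$, are compared first by $a_0$ and then letter by letter. Letters are compared by $\rho$, then $\beta$, then $S$ (at the least point of difference), then $a$. A missing letter counts as having $\rho=0$.
\item Let $v$ be a word in $R_\alpha$ and $w$ a node of level $\alpha+i$, $i<2$. If neither has letters, they get the label of their entries. Otherwise $E(v,w)=g(k)$ for the following key $k$. It consists of $i$, the matrix of labels between the entries of $v$ and those of $w$, and the sequences of triples $(\rho_j,\pi(\beta_j),\pi[S_j])$ for $v$ and for $w$. Here $\pi$ is the transitive collapse of the set of all ordinals of $v$ and $w$.
\end{itemize}
\end{defn}

A word of limit level is determined by its restrictions, so $\Phi(X)$ is a tower. We identify $a$ with $\seq a$ and regard longer words as new objects, so that $X$ is a subtower of $\Phi(X)$. If $K\subset X$ then $\Phi(K)\subset\Phi(X)$. An isomorphism $e\colon K\to K'$, applied to entries, gives an isomorphism $\Phi(e)\colon\Phi(K)\to\Phi(K')$ extending $e$.

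\begin{defn}
Let $X_0$ be the tower in which every $T_\alpha$, and every $R_\alpha$ with $\alpha\geq1$, is a singleton. Let $X_{m+1}=\Phi(X_m)$, and from now on let $X=\bigcup_mX_m$. For $K\subset X_m$, $\Phi(K)$ means the corresponding subtower of $X_{m+1}$.

A subtower of $X_0$ is \textbf{small} if it is narrow. A subtower of $X_{m+1}$ is \textbf{small} if it is narrow, its words have bounded length, and it is contained in $\Phi(K)$ for some small $K\subset X_m$.
\end{defn}

By induction on $m$, finite subsets of $X_m$ generate small subtowers, finite unions of small subtowers are small, and narrow subtowers of small ones are small. The entries of a small $F\subset X_{m+1}$ generate a small subtower of $X_m$, with the same height and the same set $\lev$. If $e$ is an isomorphism between small subtowers of $X_m$, then $\Phi(e)$ preserves smallness.

\subsection{The extension property}
Let $\delta\geq1$ and let $L\subset\delta\setminus\{0\}$ be countable. An \emph{$(L,\delta)$-tower} is a narrow tower $K$ of height $\leq\delta$ with $\lev(K)\subset L$. It is \textbf{good} if every node has an extension to level $\delta$, and $K$ has elements $x^*\in T_\delta$ and $r^*_\alpha\in R_\alpha$ ($\alpha\in L$) such that for $\alpha\in L$ and $i<2$,
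\[
E(\,\cdot\,,x^*\res(\alpha+i))\text{ is injective on }R_\alpha,\qquad
E(r^*_\alpha,\,\cdot\,)\text{ is injective on }T_{\alpha+i}.
\]
Every $(L,\delta)$-tower extends to a good one. Prolong its branches, add a new branch leaving the root and a new element of $R_\alpha$ for each $\alpha\in L$, and for each $\alpha$ give the new pairs distinct labels.

\begin{lemma}[Basic step]\label{lem:step}
Let $K\subset X_m$ be a small good $(L,\delta)$-tower, let $F\subset\Phi(K)$ be small, and let $H\supset F$ be any $(L,\delta)$-tower. Then the identity on $F$ extends to an embedding of $H$ onto a small subtower of $\Phi(K)$.
\end{lemma}
\begin{proof}
$H$ is obtained from $F$ by finitely many steps of the two kinds below, so it suffices to treat one step.

\emph{Case 1: $H$ adds a node $y$ of level $\gamma$, with its predecessors.} Since $F$ is narrow, there is a largest $\beta<\gamma$ with $w=y\res\beta\in F$. If $w$ has immediate successors in $F$, let $w'$ be one adjacent to $y\res(\beta+1)$ in the order of $H$. Otherwise let $w'=w$. Obtain a node $w''$ of level $\gamma$ by replacing each entry of $w'$ with an extension of level $\gamma$ in $K$.

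Let $S$ consist of $\beta$, the members of $L\cap\gamma$, and all ordinals $<\gamma$ of words in $F$. This set is countable. We send $y$ to
\[
w^*={w''}^\frown(\rho,\beta,S,x^*\res\gamma)
\]
for a suitable $\rho$. Note that $w^*\res\beta=w$. The nodes of $F$ have only finitely many reals. If $|\rho|$ is below all their absolute values, then $w^*\res(\beta+1)\notin F$. When $w'\neq w$, this node is adjacent to $w'$ relative to $F$, on the side given by the sign of $\rho$. So for all $\rho$ in some open interval, the tree and its orders are respected.

It remains to arrange the labels. Suppose $v\in F\cap R_\alpha$, $i<2$ and $\beta<\alpha+i\leq\gamma$. Let $k_{v,i}$ be the key of the pair $(v,w^*\res(\alpha+i))$, with the real $\rho$ of the last letter left blank. We check that $k_{v,i}$ determines $v$ and $i$.

The template records $i$ and the order type of $S\cap(\alpha+i)$. As $\alpha\in L$ and $L\cap\gamma\subset S$, these determine $\alpha$. The set of ordinals of the two words is $S\cap(\alpha+i)$, possibly with $\alpha$ added on top. Hence the collapse $\pi$ can be inverted, and we recover the triples $(\rho_j,\beta_j,S_j)$ of $v$. Finally, the entries of $v$ lie in $K\cap R_\alpha$, so they are determined by their labels with $x^*\res(\alpha+i)$, which appear in the matrix.

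By Lemma~\ref{lem:g}, some $\rho$ in the interval makes $g(k_{v,i}[\rho])$ equal to the label of $(v,y\res(\alpha+i))$ in $H$, for all of these countably many pairs $(v,i)$.

\emph{Case 2: $H$ adds at most one element to each $R_\alpha$.} We treat each $\alpha$ separately. Let $v'\in F\cap R_\alpha$ be adjacent to the new element, or let $v'=r^*_\alpha$ if $F\cap R_\alpha$ is empty. Let $S$ consist of $\alpha$ and all ordinals $\leq\alpha$ of words in $F$. Send the new element to $v^*={v'}^\frown(\rho,\alpha,S,r^*_\alpha)$.

As before, an open interval of values of $\rho$ gives the right position in the order. For $w\in F$ of level $\alpha$ or $\alpha+1$, the set of ordinals of $v^*$ and $w$ is $S$, and the entries of $w$ are determined by their labels with $r^*_\alpha$. So the template of $(v^*,w)$ determines $w$, and Lemma~\ref{lem:g} gives a $\rho$ producing the right labels.

In both cases the lengths of the words stay bounded, so the image is small.
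\end{proof}

\begin{cor}\label{cor:ext}
\begin{enumerate}
\item Every small $(L,\delta)$-subtower of $X_m$ is contained in a small good one.
\item If $m\geq1$, $F\subset X_m$ is small and $H\supset F$ is narrow, then $H$ embeds over $F$ onto a small subtower of $X_m$.
\end{enumerate}
\end{cor}
\begin{proof}
Clause (1) is trivial for $m=0$, and for $m\geq1$ it follows from (2). Assume (1) for $m$, and let $F\subset X_{m+1}$ and $H$ be as in (2). Choose $L,\delta$ so that $H$ is an $(L,\delta)$-tower. The entries of $F$ lie in a small good $(L,\delta)$-tower $K\subset X_m$, and Lemma~\ref{lem:step} applies.
\end{proof}

\section{Tame sets and moves}\label{sec:tame}
For $F\subset X_m$ let $[F]_m=\bigcup_n\Phi^n(F)\subset X$, where $\Phi^n(F)$ is formed in $X_{m+n}$. An isomorphism $F\to F'$ between subtowers of $X_m$ \emph{lifts} to an isomorphism $[F]_m\to[F']_m$.

\begin{defn}
A set $U\subset X$ is \textbf{tame} if for every $m$ there is a small $F\subset X_m$ with $U\subset[F]_m$. A \textbf{move} of depth $m\geq1$ is the restriction to a tame set of the lift of an isomorphism between small subtowers of $X_m$.
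\end{defn}

If $K\subset X_m$ and $F\subset\Phi(K)$ then $[F]_{m+1}\subset[K]_m$. So tameness need only be checked for large $m$. Finite sets are tame, as are subsets and finite unions of tame sets.

\begin{lemma}\label{lem:moves}
A move extends to a move on any larger tame set. A move of depth $m$ is also of depth $m+1$. Moves have tame ranges, and are closed under inverses and composition.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:ext}(2), an isomorphism $e$ between small subtowers of $X_m$ extends to one on any larger small subtower. This gives the first statement. For the second, suppose that $e$ induces a move on $U$, and take a small $H\subset X_{m+1}$ with $U\subset[H]_{m+1}$. Extend $e$ to a small $K$ with $H\subset\Phi(K)$. Then $\Phi(e)\res H$ induces the same move.

Since a move has all large depths, its range is tame and its inverse is a move. Two moves can be composed after passing to a common depth and extending the second isomorphism.
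\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
Let $U_0\subset U_1\subset\cdots$ be tame. There is a function $f$ on $\bigcup_nU_n$ with tame range, such that $f\res U_0$ is the identity and every $f\res U_n$ is a move.
\end{lemma}
\begin{proof}
Choose small $H_n\subset X_{n+1}$ with $U_n\subset[H_n]_{n+1}$, and then $L,\delta$ such that every $H_n$ is an $(L,\delta)$-tower. By Corollary~\ref{cor:ext}(1) there are small good $(L,\delta)$-towers $K_n\subset X_n$ with $H_n\subset\Phi(K_n)$ and $H_n\subset K_{n+1}$.

We define isomorphisms $e_n$ from $K_n$ onto small $K'_n\subset X_n$. Let $e_0$ be the identity. Given $e_n$, the tower $K'_n$ is good, and $\Phi(e_n)$ maps $H_n$ onto a small subtower of $\Phi(K'_n)$. By Lemma~\ref{lem:step}, $\Phi(e_n)\res H_n$ extends to an embedding $e_{n+1}$ of $K_{n+1}$ onto a small $K'_{n+1}\subset\Phi(K'_n)$.

The lifts of $e_n$ and $e_{n+1}$ agree on $U_n$. So there is a function $f$ agreeing on each $U_n$ with the lift of $e_n$. For $n\geq m$ we have $f[U_n]\subset[K'_n]_n\subset[K'_m]_m$. Hence $\ran f\subset[K'_m]_m$ for every $m$.
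\end{proof}

\begin{lemma}[Ramsey property]\label{lem:ramsey}
Let $U_0\subset U$ be tame, and let $e_1,\dots,e_k$ be moves with domain $U$ which fix $U_0$ pointwise. There is a finite set $\Gamma$ of moves with domain $\bigcup_j\ran e_j$, all fixing $U_0$ pointwise, such that
\begin{itemize}
\item[$(*)$] for every $2$-coloring of $\{f\circ e_j:f\in\Gamma,\ j\leq k\}$ there is $f\in\Gamma$ for which $f\circ e_1,\dots,f\circ e_k$ have the same color.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to get $(*)$ without fixing $U_0$. To see this, split $\Gamma$ into pieces according to $f\res U_0$. Different pieces produce different maps $f\circ e_j$, so one piece already satisfies $(*)$. Compose its members with a single move extending the inverse of their common restriction to $U_0$.

By Lemma~\ref{lem:moves} and its proof, there are $m\geq 1$ and a small $F\subset X_m$ such that each $e_j$ is induced by an embedding of $F$ onto a small subtower of $X_m$. Call these embeddings $e_j$ as well, and let $H$ be the union of their ranges. We find a narrow tower $C$ and a finite set of embeddings $H\to C$ satisfying $(*)$. By Corollary~\ref{cor:ext}(2), $C$ may be taken to be small in $X_m$, and then the lifts are as required.

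Let $0=\gamma_0<\dots<\gamma_n$ include a bound on the height of $H$, and the levels of all maximal nodes of $F$ and $H$ and of their meets. In both towers, restriction is a bijection between any two levels in the same interval $I_l=(\gamma_{l-1},\gamma_l]$. Split $\lev(H)=\lev(F)$ into finitely many \emph{blocks}, putting $\alpha,\alpha'$ together when
\begin{itemize}
\item $\alpha,\alpha'$ lie in the same interval, and so do $\alpha+1,\alpha'+1$;
\item $R_\alpha$ and $R_{\alpha'}$ have equal size, both in $F$ and in $H$, and the resulting order isomorphisms commute with all the $e_j$.
\end{itemize}

Form a finite structure $H^\flat$ as follows. Delete the root, identify comparable nodes with levels in the same interval, and identify corresponding elements of the sets $R_\alpha$ within each block. There is a unary predicate for each interval and each block. The linear order lists the predicates in a fixed order, and within each predicate it is inherited from $H$. A parent relation joins consecutive intervals. Finally, for a block $J$, $i<2$ and $\lambda\colon J\to\omega$, the relation $E_{J,i,\lambda}(r,x)$ says that for every $\alpha\in J$, $r$ has a representative in $R_\alpha$, $x$ has one in $T_{\alpha+i}$, and their label is $\lambda(\alpha)$. We keep only the finitely many such relations that are nonempty. Define $F^\flat$ in the same way. Each $e_j$ induces an embedding $F^\flat\to H^\flat$.

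Let $C^\flat$ be given by Fact~\ref{fact:NR} for $F^\flat,H^\flat$. We unfold it into a narrow tower $C$. The nodes of level $\alpha\in I_l$ are copies of the sequences $(x_1,\dots,x_l)$ from the predicates for $I_1,\dots,I_l$ in which each term is a parent of the next. Restriction is truncation, and siblings are ordered by their last terms. For $\alpha$ in a block $J$, let $R_\alpha$ be a copy of the predicate for $J$. The label of $r\in R_\alpha$ and a node $(x_1,\dots,x_l)$ of level $\alpha+i$ is $\lambda(\alpha)$ if $E_{J,i,\lambda}(r,x_l)$ holds for a unique $\lambda$, and is $0$ otherwise.

An embedding of $F^\flat$ or $H^\flat$ into $C^\flat$ induces an embedding of $F$ or $H$ into $C$, sending a node to the sequence of images of the classes on its branch. This operation commutes with composition with the $e_j$. By the choice of $C^\flat$, the finitely many induced embeddings $H\to C$ satisfy $(*)$.
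\end{proof}

\section{The construction}\label{sec:con}
From now on $T_\alpha,R_\alpha$ refer to $X$. The members of $T_1$ are called \emph{atoms}; there are $\cc$ of them. Tame sets and moves are always those of $V$.

\begin{defn}
The \textbf{indices} of \emph{layer} $0$ are the atoms. For $0<i<\omega_1$, an index of layer $i$ is a sequence $d=\seq{d(n):n<\omega}\in V$, marked with $i$, such that
\begin{itemize}
\item its terms are indices of lower layers, each repeated infinitely often;
\item the set $\at(d)=\bigcup_n\at(d(n))$ is tame, where $\at(a)=\{a\}$ for an atom $a$.
\end{itemize}
Write $e\prec d$ if $e$ occurs hereditarily as a term of $d$. Let $D$ be the set of indices.
\end{defn}

Note that $|D|=\cc$ and that each $\at(d)$ is countable. A move $f$ defined on $\at(d)$ sends $d$ to an index $fd$ of the same layer.

A \emph{row} is a pair $(d,k)\in D\times\omega$. Let $\P$ be the poset of finite partial functions from $(D\times\omega)\times\omega$ to $2\times\omega$. If $d$ is not an atom, a value $(\varepsilon,l)$ at $(d,k,n)$ is said to \emph{refer} to the row $(d(n),l)$.

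\begin{defn}[The models]\label{def:models}
Let $h\colon(D\times\omega)\times\omega\to2\times\omega$. Define sequences $z_{d,k}$ by recursion on layers: if $h(d,k,n)=(\varepsilon,l)$, then
\[
z_{d,k}(n)=(\varepsilon,l)\ \text{ if $d$ is an atom},\qquad z_{d,k}(n)=(\varepsilon,z_{d(n),l})\ \text{ otherwise}.
\]
Let $Z_d=\{z_{d,k}:k<\omega\}$. Next, code the elements of $X$ by recursion, giving the root the code $\emptyset$.
\begin{itemize}
\item $a^\dagger=Z_a$ for an atom $a$.
\item $r^\dagger=\{(x^\dagger,E(r,x)):x\in T_\alpha\}$ for $r\in R_\alpha$.
\item $x^\dagger=\{(r^\dagger,E(r,x)):r\in R_\alpha\}$ for $x\in T_{\alpha+1}$, $\alpha\geq1$.
\item $x^\dagger=\seq{(x\res\beta)^\dagger:\beta<\alpha}$ for $x\in T_\alpha$, $\alpha$ a limit.
\end{itemize}
Each code is also marked with its level and its sort, $T$ or $R$. Sequences and indices are coded term by term, an index keeping its layer.

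For $\delta\geq1$ let $Y_\delta$ be the set of $s\colon\omega\to X\res\delta$ in $V$ with tame range. Let $[s]$ be the set of all $f\circ s$, for moves $f$ defined on $\ran s$. Put
\[
\cZ_\delta=\bigl(\{(z,d^\dagger):d\in D,\ z\in Z_d\},\ \{(s^\dagger,[s]):s\in Y_\delta\}\bigr),\qquad M_\delta=V(\cZ_\delta).
\]
\end{defn}

Until Section~\ref{sec:Vc}, $h$ is $\P$-generic over $V$. We call $z_{d,k}$ a \emph{generic} of index $d$, and give it the layer of $d$. Its \emph{tag} is the binary sequence of its first coordinates. Distinct rows have distinct tags. Also, each $z\in Z_d$ lists every member of every $Z_{d(n)}$. The coding $\dagger$ is injective: by Corollary~\ref{cor:ext}(2), distinct members of $R_\alpha$ are separated by their labels with $T_\alpha$, and for $\alpha\geq1$ distinct members of $T_{\alpha+1}$ by their labels with $R_\alpha$.

A \emph{parameter} is a pair $p=(s^\dagger,\bar z)$, where $s\in Y_\delta$ and $\bar z$ is a finite tuple of generics. Finitely many members of $Y_\delta$ can be interleaved into one, which we do without comment. Every member of the transitive closure of $\cZ_\delta$ is definable from a parameter. For example, $d^\dagger$ is definable from $s^\dagger$ when $s$ lists $\at(d)$. Hence every member of $M_\delta$ is $p$-definable for some parameter $p$.

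Below, formulas are evaluated in $M_\delta$, and may mention $\cZ_\delta$ and members of $V$.

\subsection{Permutations}
A \emph{renaming} is a permutation $\theta$ of the rows which preserves their indices. It acts on $h$, and on conditions, by moving each row to its image and replacing each reference to a row by a reference to its image. This only renumbers the generics, so $h$ and $\theta h$ give the same codes and the same $\cZ_\delta$. Renamings in $V$ are automorphisms of $\P$.

Moves act on conditions through the indices: $(fq)(fd,k,n)=q(d,k,n)$.

\begin{lemma}\label{lem:sym}
Let $f$ be a move defined on $\ran s$ and on the atoms of $d_1,\dots,d_n$ and of the indices in $q$. If $q\Vdash\phi(s^\dagger,z_{d_1,k_1},\dots,z_{d_n,k_n})$, then
\[
fq\Vdash\phi((f\circ s)^\dagger,z_{fd_1,k_1},\dots,z_{fd_n,k_n}).
\]
\end{lemma}
\begin{proof}
We may assume $\dom f\subset X\res\delta$. Pass to a generic extension $V^*$ in which the set of tame subsets of $X\res\delta$ is countable. By Lemma~\ref{lem:moves}, a back and forth argument extends $f$ to a permutation $\pi$ of $X\res\delta$ such that $\pi$ and $\pi^{-1}$ restrict to moves on all tame sets. Then $\pi$ is an automorphism of $X\res\delta$. It permutes $D$, and it permutes each $[s']\subset Y_\delta$.

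Suppose that some $q'\leq fq$ forces the negation. Let $h'\supset q'$ be $\P$-generic over $V^*$, and let $h(d,k,n)=h'(\pi d,k,n)$. Then $h\supset q$ is also generic. By induction, $z_{d,k}$ and $x^\dagger$ as computed from $h$ equal $z_{\pi d,k}$ and $(\pi x)^\dagger$ as computed from $h'$. So $h$ and $h'$ give the same $\cZ_\delta$ and the same arguments of $\phi$, a contradiction.
\end{proof}

\subsection{Indiscernibility and continuity}
For a finite tuple $\bar z$ of generics, let $\cl(\bar z)$ consist of the members of $\bar z$ and of all $Z_e$ with $e\prec d$ for an index $d$ of a member of $\bar z$. Every member of $\cl(\bar z)$ is $\bar z$-definable.

A \emph{basic set} is a set of the form $N=\{z'\in Z_d:z'\res l=z\res l\}$, where $z\in Z_d$ and $l<\omega$. By genericity $N$ is infinite. It is definable from $d^\dagger$ and finitely many generics of layers below that of $d$.

\begin{lemma}\label{lem:ind}
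\begin{enumerate}
\item Let $f$ be a move, defined on $\ran s$, which fixes every atom of every index of $\bar z$. Then $\phi(s^\dagger,\bar z)\iff\phi((f\circ s)^\dagger,\bar z)$.
\item Let $z_1,\dots,z_n\notin\cl(\bar y)$ be distinct generics of the same layer, and suppose $\phi(s^\dagger,\bar y,z_1,\dots,z_n)$. There are pairwise disjoint basic sets $N_j\ni z_j$ such that $\phi(s^\dagger,\bar y,z'_1,\dots,z'_n)$ holds whenever $z'_j\in N_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that if $q\Vdash\phi(s^\dagger,\bar z)$, then this is already forced by the restriction $q_0$ of $q$ to the rows of $\cl(\bar z)$. Given $q_1\leq q_0$, take a renaming $\theta\in V$ which fixes the rows of $\cl(\bar z)$ and moves the other rows of $q$ off those of $q_1$. Rows of $\cl(\bar z)$ refer only to rows of $\cl(\bar z)$, so $\theta q_0=q_0$. Thus $\theta q$ is compatible with $q_1$, and it forces $\phi(s^\dagger,\bar z)$.

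Clause (1) now follows from Lemma~\ref{lem:sym}, since $fq_0=q_0$.

For (2), take $q\subset h$ on the rows of $\cl(\bar y,z_1,\dots,z_n)$ which forces the statement. Choose $l$ so large that $q$ mentions only the first $l$ places of each row, and the basic sets $N_j$ given by $z_j\res l$ are disjoint from each other and from $\bar y$. Given $z'_j\in N_j$, let $\theta$ exchange the rows of $z_j$ and $z'_j$ for each $j$. The hypotheses imply that no row of $q$ refers to a row with the index of some $z_j$. Hence $\theta$ changes $q$ only by transferring its information about $z_j$ to $z'_j$. So $\theta q\subset h$, and $\theta q$ forces $\phi(s^\dagger,\bar y,z'_1,\dots,z'_n)$.
\end{proof}

\begin{prop}\label{prop:strict}
The sequence $\seq{M_\delta:\delta\geq1}$ is strictly increasing.
\end{prop}
\begin{proof}
For $\delta<\delta'$, $\cZ_\delta$ is definable from $\cZ_{\delta'}$, so $M_\delta$ is a definable inner model of $M_{\delta'}$. Let $x\in T_{\delta+1}$, and suppose that $x^\dagger\in M_\delta$. Then $x^\dagger$ is definable in $M_{\delta+1}$ from some $(s^\dagger,\bar z)$ with $s\in Y_\delta$. We may assume that $s$ lists the atoms of the indices of $\bar z$.

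Take $m\geq1$ with $x\in X_m$, and a small $F\subset X_m$ of height $\leq\delta$ with $x\res\delta\in F$ and $\ran s\subset[F]_m$. By Corollary~\ref{cor:ext}(2), $x$ has a sibling $x'\neq x$ in $X_m$. As $F\cap R_\delta=\emptyset$, the towers $F\cup\{x\}$ and $F\cup\{x'\}$ are isomorphic over $F$. So some move fixes $\ran s$ pointwise and sends $x$ to $x'$. Lemma~\ref{lem:ind}(1), applied in $M_{\delta+1}$, gives $x^\dagger=(x')^\dagger$, a contradiction.
\end{proof}

\section{Fragments of choice in $M_\delta$}\label{sec:frag}
Fix $\delta\geq1$.

\subsection{Dependent choice}
\begin{thm}\label{thm:dc}
$M_\delta\models\DC$.
\end{thm}
\begin{proof}
A \emph{term} is a triple $(v,s,\bar r)$, where $v\in V$, $s\in Y_\delta$ and $\bar r$ is a finite tuple of rows. It names $\val(v,(s^\dagger,\bar z))$, where $\bar z$ lists the generics of $\bar r$. Every member of $M_\delta$ is named by a term. Suppose $q_0$ forces that the term $\tau_0$ names a nonempty relation $\lhd$ whose range is contained in its domain. We show that $q_0$ forces the existence of an infinite $\lhd$-chain in $M_\delta$.

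Work in $V$. Consider nonempty countable sets $\mathcal V\subset V$, $\mathcal S\subset Y_\delta$ and $D'\subset D$, where $D'$ is closed downwards under $\prec$ and contains the indices in $q_0$. Let $\P'$ be the set of conditions on the rows $D'\times\omega$, and let $\mathcal T=\mathcal V\times\mathcal S\times(D'\times\omega)^{<\omega}$. Call the triple $(\mathcal V,\mathcal S,D')$ \emph{closed} if for all $q\leq q_0$ in $\P'$ and $\tau\in\mathcal T$ there are $q'\leq q$ in $\P'$ and $\tau'\in\mathcal T$ with
\[
q'\Vdash\ \tau'\in\dom(\lhd)\ \wedge\ (\tau\in\dom(\lhd)\to\tau\lhd\tau').
\]
Closing off in $\omega$ steps produces a closed triple.

Enumerate the sets $\ran s$ for $s\in\mathcal S$ and $\at(d)$ for $d\in D'$. Let $U_0$ consist of the range of the sequence in $\tau_0$ and the atoms of the indices in $\tau_0$ and $q_0$. Let $U_n$ be the union of $U_0$ with the first $n$ enumerated sets. Take $f$ as in Lemma~\ref{lem:cover}. It fixes $\tau_0$ and $q_0$, and it acts as a move on any finitely many of our terms and conditions. By Lemma~\ref{lem:sym}, applying $f$ to $\mathcal S$ and $D'$ gives another closed triple. Since $\ran f$ is tame and countable, we may therefore assume that a single $t\in Y_\delta$ lists all members of the enumerated sets.

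Now there is an index $d$ whose terms are exactly the members of $D'$. Let $h\supset q_0$ be generic. Then $z_{d,0}$ lists all generics with index in $D'$, and an enumeration of $\{s^\dagger:s\in\mathcal S\}$ is definable from $t^\dagger$. So the set $K$ of objects named by $\mathcal T$ belongs to $M_\delta$ and is countable there. Since $\P'$ is a complete suborder of $\P$, closedness implies that $K\cap\dom(\lhd)$ is nonempty and contains a $\lhd$-successor of each of its members. A chain is obtained by choosing least successors in an enumeration of $K$.
\end{proof}

\subsection{The prime ideal theorem}
\begin{thm}\label{thm:bpi}
In $M_\delta$, let $p$ be a parameter and $B$ a $p$-definable Boolean algebra. Then every $p$-maximal filter $\cF$ on $B$ is an ultrafilter. Consequently $M_\delta\models\BPI$.
\end{thm}
\begin{proof}
The \emph{weight} of a tuple of generics with layers $i_1\geq\dots\geq i_n$ is the ordinal $\omega^{i_1}+\dots+\omega^{i_n}$. Replacing a generic by finitely many generics of lower layers decreases the weight. We prove the following by induction on the weight of $\bar w$, for all $p$, $B$ and $\cF$ at once:
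\begin{center}
if $b\in B$ is definable from $p$, $s^\dagger$ and $\bar w$, then $b\in\cF$ or $\neg b\in\cF$.
\end{center}
Write $p=(t^\dagger,\bar z_p)$. We may assume that $t$ lists the atoms of the indices of $\bar z_p$, as this does not change what is $p$-definable.

\medskip
\emph{Weight zero.} Write $b=b(s^\dagger)$ for a $p$-definable function $b(\cdot)$. Let $O$ be the set of sequences $e\circ s$, where $e$ is a move on $\ran t\cup\ran s$ fixing $\ran t$ pointwise. The set $\{u^\dagger:u\in O\}$ is $p$-definable, using the second component of $\cZ_\delta$ on interleaved sequences. By Lemma~\ref{lem:ind}(1), $b(u^\dagger)\in B$ for all $u\in O$.

Suppose that $b,\neg b\notin\cF$. By maximality, adding all the $b(u^\dagger)$ to $\cF$ generates the improper filter, and so does adding all their complements. So there are $u_j=e_j\circ s\in O$, for $j=1,\dots,k$, with
\[
\bigvee_jb(u_j^\dagger)\in\cF\qquad\text{and}\qquad\bigvee_j\neg b(u_j^\dagger)\in\cF.
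\]
Take $\Gamma$ from Lemma~\ref{lem:ramsey}, with $U_0=\ran t$. By Lemma~\ref{lem:ind}(1), the display remains true for $f\circ u_1,\dots,f\circ u_k$, for every $f\in\Gamma$. The finitely many elements $b((f\circ u_j)^\dagger)$ generate a finite subalgebra. Choose an ultrafilter on it extending the trace of $\cF$, and color $f\circ e_j$ according to whether $b((f\circ u_j)^\dagger)$ belongs to this ultrafilter. This coloring contradicts $(*)$.

\medskip
\emph{Positive weight.} We may assume that the members of $\bar w$ are distinct and lie outside $\cl(\bar z_p)$, since otherwise one can be dropped. Write $\bar w=(z_0,\bar y)$, where $z_0$ has the largest layer $i$. Fix an initial segment $\nu$ of the tag of $z_0$ which no tag in $\bar y$ extends. Consider the following $p$-definable sets.
\begin{itemize}
\item $W$ is the set of generics of layer $i$, outside $\cl(\bar z_p)$, whose tag extends $\nu$.
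\item $Q$ is the set of parameters $(u^\dagger,\bar y')$ such that $\bar y'$ has the same layers as $\bar y$ and none of its tags extends $\nu$.
\end{itemize}
No member of $W$ lies in the closure of the generics of $p$ and of finitely many members of $Q$. So Lemma~\ref{lem:ind}(2) applies to members of $W$ over such parameters.

Write $b=b(z_0,y_0)$, where $y_0=(s^\dagger,\bar y)$ and the function $b(\cdot,\cdot)$ is $p$-definable. Extend $\cF$ to a $(p,z_0)$-maximal filter. By the inductive hypothesis for the parameter $(p,z_0)$, it contains $b$ or $\neg b$; say it contains $b$. Write this filter as $\cF_{z_0}$, for a $p$-definable function $z\mapsto\cF_z$. Let
\[
O=\{(z,y)\in W\times Q:\cF_z\text{ is a proper filter on $B$, }\cF\subset\cF_z,\ b(z,y)\in\cF_z\}.
\]
Then $O$ is $p$-definable and contains $(z_0,y_0)$. By maximality, it suffices to show that $\cF$ together with all $b(z,y)$, for $(z,y)\in O$, generates a proper filter. For a single $z$ this is witnessed by $\cF_z$. To combine different $z$, we approximate them by basic sets.

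An \emph{expression} is a propositional formula $\tau$ whose variables are members of $O$. Its value $\|\tau\|\in B$ is computed by interpreting $(z,y)$ as $b(z,y)$. Let $O^*$ be the set of pairs $(N,y)$ where $N$ is basic and $N\times\{y\}\subset O$. Given a propositional formula with variables in $O^*$, a \emph{realization} of it is an expression obtained by replacing each $N$ by a member of $N$, using distinct generics for distinct sets. Let $\Sigma$ be the set of formulas all of whose realizations have value in $\cF$.

Basic sets are infinite, so finitely many members of $\Sigma$ can be realized simultaneously. As $\cF$ is proper, $\Sigma$ is finitely satisfiable. It therefore extends to a $p$-maximal filter on the free Boolean algebra over $O^*$. Each generator $(N,y)$ is definable from a parameter whose generics have smaller weight than $\bar w$, because $N$ needs only generics of layers below $i$. By the inductive hypothesis this filter decides all the generators. We obtain a $p$-definable truth assignment $\chi$ on $O^*$ which satisfies $\Sigma$.

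Let $\tau$ be an expression, and let $z_1,\dots,z_n$ be the distinct first coordinates of its variables. Call $\tau$ \emph{locally true} if there are disjoint basic sets $N_j\ni z_j$ with the following property: for all basic $N'_j\subset N_j$, replacing each $z_j$ by $N'_j$ turns $\tau$ into a formula over $O^*$ which is true under $\chi$. Locally true expressions are closed under conjunction, and $\tau,\neg\tau$ are never both locally true.

\begin{claim}
$\tau$ is locally true if and only if $\|\tau\|\in\cF$.
\end{claim}
\begin{proof}
Suppose $\|\tau\|\in\cF$. Apply Lemma~\ref{lem:ind}(2) to the statement that the variables of $\tau$ are in $O$ and its value is in $\cF$. For the resulting sets $N_j$, and any basic $N'_j\subset N_j$, the substituted formula belongs to $\Sigma$. So $\tau$ is locally true.

It follows that if $\tau$ is locally true then $\|\neg\tau\|\notin\cF$. Hence $\cF$ and the values of the locally true expressions generate a proper filter. This filter is $p$-definable, so it equals $\cF$.
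\end{proof}

Suppose now that $\|\neg(\tau_1\wedge\dots\wedge\tau_n)\|\in\cF$, where $\tau_j$ is a conjunction of variables with first coordinate $z_j$, and the $z_j$ are distinct. Let $N_1,\dots,N_n$ witness that this negation is locally true. If for every $j$ some basic $N'_j\subset N_j$ made $\tau_j$ true under $\chi$, these sets would together make the conjunction true. So for some $j$ there is no such $N'_j$, which means that $\neg\tau_j$ is locally true. By the claim, $\|\neg\tau_j\|\in\cF\subset\cF_{z_j}$. But $\|\tau_j\|\in\cF_{z_j}$ by the definition of $O$, a contradiction. This completes the induction.

Every Boolean algebra in $M_\delta$ is $p$-definable for some $p$, so $\BPI$ follows.
\end{proof}

\begin{remark}
Restricted to Cohen reals, this argument proves the Halpern--L\'evy theorem \cite{HL}, from which the Halpern--L\"auchli theorem can be recovered \cite{Ste}. We did not quote the latter. Its role is played by the induction on the number of generics, whose hypothesis is used twice: over the extra parameter $z_0$, and for the auxiliary algebra over $O^*$.
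\end{remark}

\section{Construction in $V[c]$ (proof of Theorem~\ref{thm:main})}\label{sec:Vc}
There is no $\P$-generic in $V[c]$. We use an almost disjoint family, as in \cite{Kar18}, to find a function which becomes generic after shuffling, in the sense of \cite{HS}.

Regard $c$ as a generic function from $\omega$ to $(2\times\omega)\cup\{*\}$. In $V$, assign to the $\cc$ rows almost disjoint infinite sets $a_{d,k}\subset\omega$. Let $\seq{\sigma_k:k<\omega}$ list each finite sequence from $2\times\omega$ infinitely often. Define the row $(d,k)$ of $h_c$ to be $\sigma_k$, followed by the values of $c$ along $a_{d,k}$ with the $*$'s omitted. By genericity each row is infinite.

\begin{lemma}\label{lem:dense}
Let $\Delta\in V$ be dense open in $\P$, and let $K$ be a finite set of rows. There are $q\in\Delta$ and a renaming $\theta$ of finite support, fixing $K$ pointwise, with $\theta q\subset h_c$.
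\end{lemma}
\begin{proof}
We argue by density. Let $c_0$ be a Cohen condition, and let $h_0$ be the part of $h_c$ computed from it. Each row of $h_0$ is finite and refers only to rows of lower layers. So by K\"onig's lemma we may enlarge $K$ to a finite set closed under the references made by $h_0$. Choose $q\in\Delta$ which extends $h_0\res K$ and whose rows are finite sequences.

Let $\theta$ be the identity on $K$. Go through the other rows which $q$ uses or refers to, in order of increasing layer. Send such a row $(d,k)$ to a not yet chosen row $(d,k')\notin K$ for which $\sigma_{k'}$ is the row $(d,k)$ of $q$, with its references renamed by $\theta$. Then extend $\theta$ to a renaming of finite support.

Outside $K$, the rows of $\theta q$ agree with $h_c$ whatever $c$ is. On $K$ they extend those of $h_0$, because $K$ is closed under references. Extend $c_0$ by $*$'s beyond all pairwise intersections of the sets $a_{d,k}$, $(d,k)\in K$. Then write the missing values of each of these rows of $\theta q$ at the next points of $a_{d,k}$, filling the gaps with $*$. The resulting condition forces $\theta q\subset h_c$.
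\end{proof}

\begin{lemma}[Shuffling]\label{lem:shuffle}
In a generic extension of $V[c]$ there is a renaming $\pi$ such that $\pi h_c$ is $\P$-generic over $V$.
\end{lemma}
\begin{proof}
Add $\pi$ over $V[c]$ by finite approximations. Let $\pi_0$ be an approximation and let $\Delta\in V$ be dense open. Extend $\pi_0$ to a renaming $\pi_1$ of finite support. Apply Lemma~\ref{lem:dense} to $\pi_1^{-1}\Delta$ and $\dom\pi_0$, obtaining $q$ and $\theta$. Then $\pi_1\theta^{-1}$ extends $\pi_0$ and sends $\theta q\subset h_c$ to $\pi_1q\in\Delta$. So a finite part of $\pi_1\theta^{-1}$ extends $\pi_0$ and forces that $\pi h_c$ extends a member of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $V[c]$, apply Definition~\ref{def:models} to $h_c$. The class $X$ is definable in $V$ from the set $g$, so this gives a definable sequence $\seq{M_\delta:\delta\geq1}$. Renaming does not change $\cZ_\delta$. Hence these are also the models obtained from the generic function $\pi h_c$ of Lemma~\ref{lem:shuffle}. They are strictly increasing by Proposition~\ref{prop:strict}, and satisfy $\DC+\BPI$ by Theorems~\ref{thm:dc} and~\ref{thm:bpi}.

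By Lemma~\ref{lem:union}, $M=\bigcup_\delta M_\delta$ is a model of $\ZF$ not of the form $V(A)$. Every relation and every Boolean algebra in $M$ belongs to some $M_\delta$, and being a chain or an ultrafilter is absolute. So $M\models\DC+\BPI$. The last clause of the theorem follows from Fact~\ref{fact:KS}.
\end{proof}

\section{Well-ordered choice (proofs of Theorems~\ref{thm:sharp} and~\ref{thm:strong})}\label{sec:wo}

\begin{obs}\label{obs}
Let $x\in V[G]$ be a set of ordinals with name $\dot x$, and let $a_q=\{\xi:q\Vdash\xi\in\dot x\}$. Then $\seq{a_q}_q\in V$ and $x=\bigcup\{a_q:a_q\subset x\}$. In particular, for Cohen forcing $V[x]=V[r]$, where $r$ is the real $\{q:a_q\subset x\}$.
\end{obs}

\subsection{With the prime ideal theorem}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\cR=2^\omega\cap M$. Suppose first that $\cR\subset V[r]$ for some $r\in\cR$. By Observation~\ref{obs}, $M$ and $V[r]$ have the same sets of ordinals, so $M=V[r]$ by the Vop\v enka--Balcar theorem \cite[Theorem 13.28]{Jech}. Assume that there is no such $r$, towards a contradiction. Write $y<x$ for $V[y]\subsetneq V[x]$. Then every member of $\cR$ lies below another.

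Let $\Omega$ be the set of injective $\omega$-sequences from $\cR$ in $M$. Call an infinite $\Lambda\subset\omega\setminus\{0\}$ \emph{lacunary} if each element is at least three times the previous one. Let $G_\Lambda$ be the graph on $\Omega$ which joins each sequence to its shifts by $n\in\Lambda$.

Finite subgraphs of $G_\Lambda$ are $4$-colorable. Indeed, since the sequences are injective, the vertices of a finite subgraph can be assigned integers so that a shift by $n$ adds $n$. Nested intervals give a real $\vartheta$ with $n\vartheta\in[\frac14,\frac34]$ modulo $1$ for all $n\in\Lambda$. Color the integer $l$ by the half-open quarter of the circle containing $l\vartheta$.

By $\BPI$, in the form of propositional compactness, $M$ contains a family $\chi$ of proper $4$-colorings $\chi_\Lambda$ of $G_\Lambda$, one for each lacunary $\Lambda\in M$. From now on definability refers to $V((\cR,\chi))\subset M$, as in Section~\ref{sub:def}.

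Call a nonempty definable $U\subset\cR$ \emph{countably based} if there is a definable sequence $\seq{U_n:n<\omega}$ of nonempty subsets of $U$ such that every nonempty definable subset of $U$ contains some $U_n$. This property passes to nonempty definable subsets.

\begin{claim}
Every $x\in\cR$ belongs to a countably based set.
\end{claim}
\begin{proof}
Let $\seq{W_\xi:\xi<\eta}$ definably enumerate the definable subsets of $\cR$, and let $\tau(y)=\{\xi:y\in W_\xi\}$. Take $\seq{a_q}_q\in V$ for $\tau(x)$ as in Observation~\ref{obs}. Let $U$ be the set of $y\in\cR$ with $\tau(y)=\bigcup\{a_q:a_q\subset\tau(y)\}$, and let $U_q=\{y\in U:a_q\subset\tau(y)\}$. Then $x\in U$. If $y\in U\cap W_\xi$, then $y\in U_q\subset W_\xi$ for some $q$. So the nonempty sets $U_q$ are as required.
\end{proof}

\begin{claim}
There is $x\in\cR$ such that every nonempty definable subset of $\cR$ has a member $y<x$.
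\end{claim}
\begin{proof}
For each real take the least countably based set containing it, and the least witnessing sequence. The terms of these sequences form a well-orderable family of nonempty sets, and each nonempty definable subset of $\cR$ contains one of them. The family is an image of $\cR\times\omega$. Since $V$, $M$ and $V[c]$ have the same cardinals, it has size at most $\cc$ in $M$. By $\AC_\cc$, choose a point in each of its members. By Observation~\ref{obs}, the resulting well-ordered sequence of reals lies in $V[r]$ for some $r\in\cR$. Take $x>r$.
\end{proof}

The set of such $x$ is definable. Let $U$ be a countably based subset of it, witnessed by $\seq{U_n:n<\omega}$. For each nonempty definable $W\subset U$ there is a definable $f_W\colon U\to W$ with $f_W(x)<x$, uniformly in $W$: use the least suitable $\val(v,x)$, in a fixed well-order of a large enough set of $v\in V$.

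\begin{claim}
There is a definable $f\colon U\to U$ with $f(x)<x$ for all $x$, such that each $U_n$ has a point whose forward orbit returns to $U_n$.
\end{claim}
\begin{proof}
We define partial maps $\emptyset=f_0\subset f_1\subset\cdots$, such that every orbit of $f_n$ leaves $\dom f_n$ after finitely many steps. Given $f_n$, let $e(x)$ be the first point of the orbit of $x$, possibly $x$ itself, outside $\dom f_n$. For $x\in e[U_n]$ we have $e(f_{U_n}(x))<x$, so these two reals differ. Take the least finite binary string $\sigma$ for which
\[
P=\{x\in e[U_n]:\sigma\subset x,\ \sigma\not\subset e(f_{U_n}(x))\}
\]
is nonempty, and let $f_{n+1}=f_n\cup(f_{U_n}\res P)$. An orbit of $f_{n+1}$ meets $P$ at most once, so it leaves the domain. Some point of $U_n$ now returns to $U_n$. Finally, extend $\bigcup_nf_n$ to all of $U$ using $f_U$.
\end{proof}

Thus every nonempty definable $W\subset U$ has a \emph{return time}, that is, some $l>0$ with $W\cap f^{-l}[W]\neq\emptyset$. It has infinitely many, since $l+l'$ is a return time of $W$ whenever $l'$ is one of $W\cap f^{-l}[W]$. So we can define a lacunary set $\Lambda$ containing a return time of every $U_n$.

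The map $x\mapsto\chi_\Lambda(\seq{x,f(x),f^2(x),\dots})$ on $U$ is definable and takes at most four values, so it is constant on some $U_n$. Take $l\in\Lambda$ and $x\in U_n$ with $f^l(x)\in U_n$. The orbits of $x$ and $f^l(x)$ are adjacent in $G_\Lambda$ and have the same color, a contradiction.
\end{proof}

\subsection{With a large cardinal}
Let $V\subset M\subset V[G]$ be a transitive model of $\ZF$, where $G\subset\mathbb Q$ is generic. The next lemma is a variant of an argument in \cite[Section 5]{KS}.

\begin{lemma}\label{lem:stall}
Let $\alpha$ be inaccessible in $V$ with $\mathbb Q\in V_\alpha$, and let $A=V^M_{\alpha+1}$. If $V^M_{\alpha+2}\subset V(A)$, then $M=V(A)$.
\end{lemma}
\begin{proof}
Otherwise take $x\in M\setminus V(A)$ of least rank, so that $x$ is a subset of a member of $V(A)$. Finite tuples from $A$ are coded by members of $A$, so in $V(A)$ every nonempty set is an image of $A\times\eta$ for some ordinal $\eta$. We may therefore assume that $x\subset A\times\eta$. Write $x_a$ for its section at $a$, and fix a name $\dot x$.

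Every $a\in A$ has a name $\dot a\in V_{\alpha+1}$. In $V$, define $t(\dot a,q)=\{\xi<\eta:q\Vdash(\dot a,\xi)\in\dot x\}$ for names $\dot a\in V_{\alpha+1}$ and $q\in\mathbb Q$. The set
\[
y=\{(a,\dot a,q):a\in A,\ t(\dot a,q)\subset x_a\}
\]
belongs to $M$ and is coded by a subset of $A$, so $y\in V(A)$. As in Observation~\ref{obs}, $x_a=\bigcup\{t(\dot a,q):(a,\dot a,q)\in y\}$. Hence $x\in V(A)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that $M\models\AC_\kappa$ is a Bristol model. By Lemma~\ref{lem:stall}, for every inaccessible $\alpha<\kappa$ with $\mathbb Q\in V_\alpha$, the set
\[
V^M_{\alpha+2}\setminus L(V_{\alpha+2},V^M_{\alpha+1})
\]
is nonempty. The sequence of these sets is definable in $M$ from $V_\kappa$. Let $f\in M$ be a choice function for it.

By the L\'evy--Solovay theorem \cite[Theorem 21.2]{Jech}, $j$ lifts to $j\colon V[G]\to V'[G]$. Moreover, a set $S\subset\kappa$ in $V[G]$ satisfies $\kappa\in j(S)$ exactly when it contains a member of the normal measure $\mathcal U\in V_{\kappa+2}$ derived from $j$ in $V$.

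Let $A'$ be the set of members of $j(V^M_\kappa)$ of rank at most $\kappa$. Since $V'_{\kappa+2}=V_{\kappa+2}$, elementarity gives
\[
j(f)(\kappa)\subset A'\qquad\text{and}\qquad j(f)(\kappa)\notin L(V_{\kappa+2},A').
\]
Each $f\res\alpha$ with $\alpha<\kappa$ is in $V^M_\kappa$, so $f=j(f)\res\kappa\in A'$.

For $y\in A'$ let $y_\alpha$ be the set of its members of rank $<\alpha$. The members of $j(y)$ of rank $<\kappa$ are exactly the members of $y$. Therefore $y\in j(f)(\kappa)$ if and only if $\{\alpha\in\dom f:y_\alpha\in f(\alpha)\}$ contains a member of $\mathcal U$. This defines $j(f)(\kappa)$ inside $L(V_{\kappa+2},A')$, a contradiction.
\end{proof}

We leave open whether some ground model without such large cardinals, for instance $L$, has a Bristol model with well-ordered choice.

\begin{thebibliography}{99}
\bibitem{AH} F.~G. Abramson and L.~A. Harrington, \emph{Models without indiscernibles}, J. Symbolic Logic 43 (1978), 572--600.
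\bibitem{Bla79} A.~Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Trans. Amer. Math. Soc. 255 (1979), 31--59.
\bibitem{Bla87} A.~Blass, \emph{Prime ideals yield almost maximal ideals}, Fund. Math. 127 (1987), 57--66.
\bibitem{DGK} H.~Duncan, G.~Goldberg and A.~Karagila, \emph{Large cardinals, small violations of choice}, arXiv:2611.05140.
\bibitem{Gri} S.~Grigorieff, \emph{Intermediate submodels and generic extensions in set theory}, Ann. of Math. 101 (1975), 447--490.
\bibitem{HL} J.~D. Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math. XIII, Part I (1971), 83--134.
\bibitem{HS} Y.~Hayut and A.~Shani, \emph{Intermediate models with deep failure of choice}, arXiv:2407.02033.
\bibitem{HoS} P.~Holy and J.~Schilhan, \emph{The ordering principle and dependent choice}, arXiv:2504.02744.
\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.
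\bibitem{Kar18} A.~Karagila, \emph{The Bristol model: an abyss called a Cohen real}, J. Math. Log. 18 (2018), 1850008.
\bibitem{Kar26} A.~Karagila, \emph{Approaching a Bristol model}, Bull. Symb. Log. 32 (2026), 1--46.
\bibitem{KSdc} A.~Karagila and J.~Schilhan, \emph{Geometric condition for dependent choice}, Acta Math. Hungar. 172 (2024).
\bibitem{KS} A.~Karagila and J.~Schilhan, \emph{Intermediate models and Kinna--Wagner principles}, Proc. Amer. Math. Soc.; arXiv:2409.07352.
\bibitem{KM} W.~Kubi\'s and D.~Ma\v sulovi\'c, \emph{Kat\v etov functors}, Appl. Categ. Structures 25 (2017), 569--602.
\bibitem{NR} J.~Ne\v set\v ril and V.~R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977), 289--312.
\bibitem{Pin} D.~Pincus, \emph{Adding dependent choice to the prime ideal theorem}, Logic Colloquium 76, North-Holland, 1977, 547--565.
\bibitem{Ste} N.~Stefanovi\'c, \emph{Alternatives to the Halpern--L\"auchli theorem}, Ann. Pure Appl. Logic 174 (2023).
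\bibitem{Zap} J.~Zapletal, \emph{The Boolean prime ideal theorem and Vitali sets}, arXiv:2609.17087.
\end{thebibliography}

\end{document}
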